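\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Local conserved charges of XXZ junctions and the reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finitely many half-infinite XXZ spin chains with nonzero anisotropies, joined through a finite-dimensional impurity by an arbitrary self-adjoint interaction of finite range which conserves the magnetization. We prove that, for an irreducible junction, a single local conserved charge of order at least three on one of the chains forces this chain to split off from the rest. It does so either alone, as a boundary given by a solution of the reflection equation, or with a second chain, as a transmitting impurity given by a solution of the Yang--Baxter equation. In particular, for open chains of this class one higher charge implies Sklyanin's integrability, and there are no integrable Y-junctions.
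\end{abstract}

\maketitle

\section{Introduction}

The reflection equation goes back to Cherednik \cite{Ch}. Sklyanin \cite{Sk} used its solutions to construct boundary terms under which an integrable spin chain retains infinitely many local conserved charges; for the XXZ chain these are the even ones \cite{GM}. Operator-valued solutions describe boundary impurities \cite{FZ}, while solutions of the Yang--Baxter equation describe impurities in the bulk \cite{AJ}. The converse problem asks whether one conserved charge already forces such an algebraic structure. For translation invariant chains with nearest neighbour interaction, Hokkyo \cite{H2} recently derived an infinite hierarchy of charges from the conservation of the energy current, and Sanatani, Shiraishi and Ishii \cite{SSI} derived the Yang--Baxter equation from the same condition. Both proofs rest on the boost operator. It turns even charges into odd ones, so it is not available in the presence of a boundary.

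For open chains, the sufficiency of a single charge was put forward as an expectation by Beisert and Loebbert \cite[Sect.~3]{BL} in their study of long-range chains. We are not aware of a proof for any interacting chain with a general boundary interaction. Classifications of integrable boundaries, such as \cite{GSZ}, start from the reflection equation. The arguments against simultaneous reflection and transmission \cite{DMS,CFG} start from factorized scattering, and \cite{CFG} makes an extra commutativity assumption when the impurity has internal states. Starting from a Hamiltonian, Hokkyo \cite{H1} proved the absence of higher charges for the XXZ chain in a nonuniform magnetic field.

In this paper we solve the converse problem for all boundaries, defects and junctions of interacting XXZ chains which conserve the magnetization. We study the Hamiltonians
\begin{equation}\label{ham}
H=B+\sum_{a=1}^n J_a\sum_{x\geqslant 1}h^{(a)}_{x,x+1},
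\end{equation}
where $h^{(a)}$ is the XXZ interaction with anisotropy $\Delta_a\neq 0$ on the $a$-th leg, and $B$ couples the first sites of the legs to a finite-dimensional space $W$. As $W$ may contain any finite number of sites, this covers all perturbations of finite range. Our main result, Theorem \ref{main}, concerns an irreducible self-adjoint junction with a local charge of order at least three on some leg. It states that $H$ is then a sum of noninteracting parts, and that the part containing this leg has one of two forms. Either it has one leg and
\begin{equation}\label{RE}
\begin{gathered}
B=\tfrac{J}{2}K'(0)+\mathrm{const},\qquad K(0)=1,\\
R_{12}(u-v)K_1(u)R_{12}(u+v)K_1(v)=K_1(v)R_{12}(u+v)K_1(u)R_{12}(u-v),
\end{gathered}
\end{equation}
or it has two legs with equal couplings and
\begin{equation}\label{RLL}
\begin{gathered}
B=J\,L_1(0)^{-1}\big(h_{12}L_1(0)+L_1'(0)\big)+\mathrm{const},\\
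R_{12}(u-v)L_1(u)L_2(v)=L_1(v)L_2(u)R_{12}(u-v).
\end{gathered}
\end{equation}
Here $R(u)$ is the six-vertex $R$-matrix in braid form, $K(u)$ and $L(u)$ act on $W\ot\CC^2$, and the subscripts indicate the copies of $\CC^2$. The given charge may have any order $\geqslant 3$, and roots of unity are not excluded. Conservation of the magnetization is essential to the proof. We do not treat boundary terms which violate it, nor the long-range bulk interactions of \cite{BL}.

We now outline the contents. In Section \ref{sec2}, we recall the bulk charges and show that the legs on which a charge has order at least three decouple from the others. In Section \ref{sec3}, we deduce from one charge that two magnons scatter without diffraction, and conclude that the junction permutes the legs by an involution. This is a lattice counterpart of the arguments of Parke \cite{P} and of \cite{DMS,CFG}.

Section \ref{sec4} contains the main step. The obstruction to completing a Bethe wave function near the junction is a Koszul cycle for two commuting operators. It is a boundary as soon as there are two magnons, because the two eigenvalues are then algebraically independent. A second symmetry is used to remove obstructions in a related way by Sanders and Wang \cite{SW} for evolution equations. We then show that the resulting wave functions determine the junction. In Section \ref{sec5}, this rigidity produces $K(u)$ and $L(u)$ as intertwiners. Their equations follow from Schur's lemma, as in the work of Jimbo \cite{J} and of Delius and MacKay \cite{DM}.

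\section{Preliminaries}\label{sec2}

\subsection{Six-vertex $R$-matrix and bulk charges}

Let $V=\CC^2$ have the orthonormal basis $|0\rangle,|1\rangle$. A site in the state $|1\rangle$ carries a {\em magnon}, and an operator is {\em neutral} if it preserves the number of magnons. For a real $\Delta\neq 0$ set
$$
h=\tfrac12\big(\sigma^x\ot\sigma^x+\sigma^y\ot\sigma^y+\Delta(\sigma^z\ot\sigma^z-1)\big).
$$
Let $R(u)\in\End(V\ot V)$ fix $|00\rangle$ and $|11\rangle$, and act on the span of $|01\rangle,|10\rangle$ by
$$
\begin{pmatrix}\gamma&\beta\\ \beta&\gamma\end{pmatrix},\qquad
\gamma=\Big(\cosh\kappa u+\Delta\frac{\sinh\kappa u}{\kappa}\Big)^{-1},\qquad
\beta=\gamma\,\frac{\sinh\kappa u}{\kappa},
$$
where $\kappa^2=\Delta^2-1$ and the limit is taken if $\kappa=0$. The operators $R(u)$ commute with each other and with the flip $P$. We have $R(0)=1$, $R'(0)=h$, $R(u)R(-u)=1$ and the {\em Yang--Baxter equation} \cite{Ba}
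\begin{equation}\label{ybe}
R_{12}(v)R_{23}(u+v)R_{12}(u)=R_{23}(u)R_{12}(u+v)R_{23}(v).
\end{equation}
Its derivative at $v=0$, with all arguments equal to $u$, reads
\begin{equation}\label{suth}
R_{12}h_{23}R_{12}^{-1}+R_{12}'R_{12}^{-1}=R_{23}^{-1}h_{12}R_{23}+R_{23}^{-1}R_{23}'.
\end{equation}

Regard the states of the chain on $\mathbb{Z}$ as functions of the finite set of occupied sites. Since $R(u)=1+O(u)$ fixes $|00\rangle$, the transfer matrix
\begin{equation}\label{transfer}
T(u)=\cdots R_{12}(u)R_{01}(u)R_{-1,0}(u)\cdots=\exp\sum_{k\geqslant 2}u^{k-1}Q_k
\end{equation}
is well-defined as a power series in $u$. By the Baker--Campbell--Hausdorff formula, $Q_k$ is the sum of the translates of a neutral density which acts on $k$ consecutive sites and annihilates the empty state. The $Q_k$ commute with each other and $Q_2=\sum_x h_{x,x+1}$; see \cite{Ba,Lu}. Let $Q_1$ be the magnon number. Applying the factors of $T(u)$ to the plane wave $z^x$ one at a time, we find the eigenvalue
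\begin{equation}\label{lambda}
\lambda(z,u)=\frac{1+\beta(z-2\Delta)}{1-\beta/z},\qquad\text{and}\qquad \lambda(1/z,-u)=\lambda(z,u)^{-1}.
\end{equation}
Hence the eigenvalue $q_k(z)$ of $Q_k$ on $z^x$ is a Laurent polynomial of degree exactly $k-1$, with $q_1=1$, $q_2=z+1/z-2\Delta$ and $q_k(1/z)=(-1)^kq_k(z)$ for $k\geqslant 2$.

For a set $D$ of $m$ variables, the {\em Bethe function} \cite{Be} is
$$
\psi_D(\{x_1<\dots<x_m\})=\sum\, z_1^{x_1}\cdots z_m^{x_m}\prod_{i<j}f(z_i,z_j),\qquad
f(z,w)=\frac{1+zw-2\Delta z}{w-z},
$$
where the sum is over all orderings $(z_1,\dots,z_m)$ of $D$. It is zero on sets of other cardinalities, and it is an eigenfunction of $Q_2$. If all sites of $X$ precede all sites of $Y$, then
\begin{equation}\label{split}
\psi_D(X\cup Y)=\sum_{D=D_1\sqcup D_2}\psi_{D_1}(X)\,\psi_{D_2}(Y)\prod_{d\in D_1,\,d'\in D_2}f(d,d').
\end{equation}
The next fact is classical; we include a short proof.

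\begin{lem}\label{bulkeig}
We have $Q_k\psi_D=\sum_{z\in D}q_k(z)\,\psi_D$ for all $k\geqslant 1$.
\end{lem}

\begin{proof}
Let $m\geqslant 2$. By \eqref{split} and induction on $m$, the difference of the two sides vanishes on sets with a large gap. It is therefore supported on finitely many translation classes of sets. It is also an eigenfunction of the translation, with eigenvalue $p=\prod z$, and of $Q_2$, with eigenvalue $\sum q_2(z)$. If it were nonzero, $\sum q_2(z)$ would be algebraic over $\CC(p)$, which is false for $m\geqslant 2$.
\end{proof}

\subsection{Junctions and their local charges}

Fix {\em legs} $a=1,\dots,n$ with real {\em couplings} $J_a>0$ and $\Delta_a\neq 0$. The sign of $J_a$ is no restriction, as one may rotate every second spin. Each site $(a,x)$, $x\geqslant 1$, carries a copy of $V$, and objects attached to the leg $a$ are formed with $\Delta=\Delta_a$. Let $\Omega$ be the set of first sites $(a,1)$.

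\begin{defn}
A {\em junction} $\Jc=(W,B)$ consists of a finite-dimensional space $W=\bigoplus_{m\geqslant 0}W_m$, graded by the magnon number, with $W_0\neq 0$, and a neutral operator $B$ on $W\ot V^{\ot\Omega}$. Its Hamiltonian is \eqref{ham}, and $N$ denotes the total magnon number. The junction is {\em Hermitian} if $W$ is an orthogonal sum of the Hilbert spaces $W_m$ and $B=B^*$.
\end{defn}

Regard $B$ as a matrix with {\em entries} in $\End W$. A morphism of junctions with the same legs is a linear map which intertwines these entries. A junction is {\em irreducible} if no proper nonzero subspace of $W$ is invariant under all entries. Suppose that the legs of a Hermitian junction are divided between two Hermitian junctions $(W',B')$ and $(W'',B'')$, so that $W=W'\ot W''$ and $B=B'+B''$. We then call these two junctions {\em factors} of $\Jc$. We also count $\Jc$ as its own factor. Factors of an irreducible junction are irreducible.

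Let $\mathfrak{A}$ be the algebra of operators acting on $W$ and finitely many sites. Consider the formal sums $Q=Q_*+\sum_{a,x}Q_{a,x}$, where $Q_*\in\mathfrak{A}$ and, for some $k$, each $Q_{a,x}$ acts on the $k$ consecutive sites starting at $(a,x)$. No translation invariance is assumed. We identify two sums if they define the same derivation $\ad Q$ of $\mathfrak{A}$, i.e., if their expansions in Pauli strings differ only in the scalar term.

\begin{defn}
Such a sum is a {\em local charge} if $[H,Q]=0$. Its {\em order} on the leg $a$ is the largest length of the Pauli strings which occur in $Q$ arbitrarily far out on this leg, or zero if there are none.
\end{defn}

\begin{rem}\label{summands}
Up to shifts of the grading, every Hermitian junction is an orthogonal sum of irreducible ones. Indeed, suppose $W$ has no proper nonzero graded invariant subspace. The commutant of the entries of $B$ is a graded $*$-algebra whose degree zero part consists of scalars. If $y$ has nonzero degree, then $y$ is nilpotent and $y^*y$ is a scalar, so $y=0$. Compression to a summand takes a local charge to a local charge with the same orders. Thus it suffices to study irreducible junctions.
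\end{rem}

The proof of the next lemma follows the method of Shiraishi \cite{Sh}.

\begin{lem}\label{bulkclass}
Far out on each leg, a local charge coincides with a linear combination of the $Q_k$, $k\geqslant 2$, plus a sum of one-site terms. If the charge is neutral, the latter sum is a multiple of $Q_1$.
\end{lem}

\begin{proof}
Let $k\geqslant 2$ be the order of $Q$ on the given leg. We work far out on this leg and multiply Pauli matrices modulo scalars. Encode a string $P_1\ot\dots\ot P_k$ with $P_1,P_k\neq 1$ by the product $p=P_1\cdots P_k$ and the word $\ell_1\ldots\ell_{k-1}$, where $\ell_j=P_1\cdots P_j$. Its commutator with the bond at its right end contains two strings of length $k+1$, with nonzero coefficients. They have the same $p$ and the words $\ell_1\ldots\ell_k$, where $\ell_k\notin\{p,\ell_{k-1}\}$.

Such a string has at most one other source in $[H,Q]$, namely the word $\ell_2\ldots\ell_k$ located one site further. This source is present if and only if $\ell_2\notin\{1,\ell_1\}$. In that case the coefficient of $\ell_1\ldots\ell_{k-1}$ in $Q$ is a fixed nonzero multiple of the coefficient of $\ell_2\ldots\ell_k$. Otherwise it is zero.

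Now iterate this step. If $p\neq 1$, the letter $1$ can be appended within two steps, so the coefficient vanishes. If $p=1$, it vanishes unless all letters differ from $1$ and from their neighbours. Any such word can be turned into any other in any number $\geqslant k$ of steps. Hence the coefficients of these words, at all positions, are fixed nonzero multiples of one number. The same applies to $Q_k$, whose order is exactly $k$ since $\deg q_k=k-1$. We subtract a multiple of $Q_k$ and repeat the argument. Finally, $\sum_x\nu_x\sigma^z_x$ commutes with the hopping terms only if $\nu_x$ is constant.
\end{proof}

By Lemma \ref{bulkclass}, averaging over the rotations $e^{i\theta N}$ makes a charge neutral without changing those of its orders which are $\geqslant 2$. For a neutral charge, we call the corresponding combination $Q^{(a)}$ of $Q_1,Q_2,\ldots$ its {\em bulk part} on the leg $a$.

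\begin{lem}\label{growth}
Let $(a,x)$ be the last site of the leg $a$ on which $A\in\mathfrak{A}$ acts nontrivially. Then $[H,A]$ acts nontrivially on $(a,x+1)$. If a local charge $Q$ has order $k\geqslant 2$ on this leg and $x$ exceeds a bound depending only on $Q$, then $[Q,A]\neq 0$.
\end{lem}

\begin{proof}
The part of $[Q,A]$ which reaches the site $x+k-1$ is a combination of the operators $[P_1,A]\ot P_2\ot\dots\ot P_k$. By the previous proof, $P_1$ is determined by $P_2,\dots,P_k$, and all three Pauli matrices occur as $P_1$. Hence this part is nonzero. For $H$ the same argument works for all $x\geqslant 1$.
\end{proof}

In particular, for an irreducible junction, the only elements of $\mathfrak{A}$ commuting with $H$ are the scalars.

\begin{lem}\label{decouple}
Let $Q$ be a local charge of an irreducible Hermitian junction, and suppose that the set $\mathcal{L}$ of legs on which $Q$ has order $\geqslant 3$ is nonempty. Then $\mathcal{L}$ is the set of legs of a factor.
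\end{lem}

\begin{proof}
We may assume that $Q$ is neutral. Let $b\notin\mathcal{L}$. Some charge $Q-\nu H-\nu'N$ commutes with all operators located far enough on the leg $b$. Hence it commutes with the smallest $\ad H$-stable subalgebra $\mathfrak{I}_b$ containing them. By Lemma \ref{growth}, $\mathfrak{I}_b$ acts trivially on the legs in $\mathcal{L}$. If $\mathfrak{I}_b$ contains the operators on the sites of the leg $b$ beyond $x\geqslant 1$, then it contains all $[h_{x,x+1},\sigma^\alpha_{x+1}]$, and hence the operators on the site $x$. So it contains all operators on this leg.

The algebra $\mathfrak{I}$ generated by all $\mathfrak{I}_b$ is therefore the tensor product of a $*$-subalgebra $\mathfrak{B}\subset\End W$ and the algebra of the legs outside $\mathcal{L}$. The derivation $\ad H$ annihilates the central idempotents of $\mathfrak{I}$, so they are scalars. Thus $W=W'\ot W''$ with $\mathfrak{B}=\End W''$. Both $\ad B$ and $\ad N$ preserve the full matrix algebra of $W''$ and the first sites of the legs outside $\mathcal{L}$. Its derivations are inner, so $B$ and $N$ split into sums, as required.
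\end{proof}

Let $\widehat{M}_m$ be the space of functions $\Psi$ which assign to every finite set $X$ of sites a vector $\Psi(X)\in W_{m-|X|}$. Let $M_m\subset\mathcal{H}_m\subset\widehat{M}_m$ consist of the finitely supported and the square summable functions, respectively. Write a neutral charge as an element of $\mathfrak{A}$ plus the densities of its bulk parts. It then acts on these spaces by a matrix with finite rows and columns, which is bounded on $\mathcal{H}_m$. This action commutes with $H$. Indeed, the commutator commutes with $\mathfrak{A}$, so it is a scalar, and its trace on $M_0=W_0$ is zero.

Let $\mu_a(X)$ be the largest $x$ with $(a,x)\in X$, or zero if there is none. A bulk density contributes nothing at a set which it does not meet. Hence there is an integer $r$ such that
\begin{equation}\label{cluster}
(Q\Psi)(X\cup Y)=\big(Q\,\Psi(\,\cdot\cup Y)\big)(X)+\big(Q^{(a)}\Psi(X\cup\cdot\,)\big)(Y)
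\end{equation}
whenever $Y$ lies on the leg $a$ and $\min Y\geqslant\mu_a(X)+r$.

A {\em channel} is a pair $c=(a,z)$ with $z\neq 0$. We write $e(c)=J_a(z+1/z-2\Delta_a)$, and we denote by $q(c)$ the eigenvalue of $Q^{(a)}$ on $z^x$. For $c'=(a',z')$ set $f(c,c')=f(z,z')$ if $a=a'$, and $f(c,c')=1$ otherwise. For a set $D$ of channels, let $\psi_D$ be the product of the Bethe functions on the legs. Then \eqref{split} holds whenever $X$ precedes $Y$ on each leg.

\section{Scattering of one and two magnons}\label{sec3}

Throughout this section, $\Jc$ is a Hermitian junction with a local charge $Q$ of order $\geqslant 3$ on every leg. We may assume that $Q$ is neutral and, after replacing it by $\nu Q+\bar\nu Q^*$ for a generic $\nu$, self-adjoint. The ratio $\partial_zq(a,z)/\partial_ze(a,z)$ is nonconstant for every $a$. By the Jacobian criterion, for $m\geqslant 2$ channels with algebraically independent coordinates,
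\begin{equation}\label{indep}
\textstyle\sum_{i=1}^m e(c_i)\quad\text{and}\quad\sum_{i=1}^m q(c_i)\quad\text{are algebraically independent.}
\end{equation}
This holds over any subfield of $\CC$ containing the coefficients of $e$ and $q$.

Let $H^0$ and $Q^0$ be the restrictions of $H$ and $Q$ to $W_0$. For a large positive $E$, let $z_a(E)>1$ solve $e(a,z)=E$. A {\em process} is a triple $p=(a,b,\omega)$, where $a,b$ are legs and $\omega$ is a difference of eigenvalues of $H^0$. Its incoming and outgoing channels at the energy $E$ are
$$
c=(a,z_a(E))\qquad\text{and}\qquad d=(b,1/z_b(E-\omega)).
$$

Let $w\in W_0$ satisfy $H^0w=\ve w$ and $Q^0w=\ve'w$. The function $(H-\ve-E)(w\ot\psi_c)$ is supported on subsets of $\Omega$ and has norm $O(E)$. Using the resolvent of $H$ on $\mathcal{H}_1$, we obtain a unique eigenfunction $\Phi_a(E)w$ of $H$ with eigenvalue $\ve+E$ which differs from $w\ot\psi_c$ by an element of $\mathcal{H}_1$. Its image under $Q-\ve'-q(c)$ is square summable and has the same energy, so it is zero. Solving the recursion along the legs gives
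\begin{equation}\label{onemagnon}
\Phi_a(E)w=w\ot\psi_c+\sum_{p=(a,b,\omega)}S_p(E)w\ot\psi_d+w',\qquad w'\in W_1 .
\end{equation}
This defines operators $S_p(E)\in\End W_0$. They are real analytic in $E$, they are $O(E)$, and
\begin{equation}\label{shifts}
[H^0,S_p(E)]=\omega\,S_p(E),\qquad [Q^0,S_p(E)]=(q(c)-q(d))\,S_p(E).
\end{equation}

The next lemma expresses the absence of diffraction.

\begin{lem}\label{planewaves}
There is a countable field $\kk\subset\CC$ with the following property. Let $\Psi\in\widehat{M}_2$ satisfy $H\Psi=E\Psi$ and $Q\Psi=F\Psi$, where $E,F$ are algebraically independent over $\kk$. Then, for some $r$, there are finite expansions
\begin{equation}\label{expansion}
\begin{aligned}
\Psi(X\cup\{(b,y)\})&=\sum_{c'=(b,\zeta)}\Psi^{c'}(X)\,\zeta^y&&\text{for }y\geqslant\mu_b(X)+r,\\
\Psi^{c'}(\{(a,x)\})&=\sum_{c=(a,\xi)}f(c,c')A(c,c')\,\xi^x&&\text{for }x\geqslant 1,
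\end{aligned}
\end{equation}
where $\Psi^{c'}\in\widehat{M}_1$ has energy $E-e(c')$ and $A(c,c')=A(c',c)\in W_0$.
\end{lem}

\begin{proof}
We first find a relation of Burchnall--Chaundy type \cite{BC} on $\widehat{M}_1$. Choose a nonzero polynomial which vanishes on the curves $z\mapsto(\ve+e(a,z),\ve'+q(a,z))$, for all legs $a$ and all joint eigenvalues $(\ve,\ve')$ of $H^0,Q^0$. By \eqref{cluster}, its value at $(H,Q)$ has finitely many nonzero matrix entries, so this value is an algebraic operator. Thus $\Pi(H,Q)=0$ on $\widehat{M}_1$ for some polynomial $\Pi\neq 0$. As $H$ and $Q$ are commuting self-adjoint operators on $\mathcal{H}_1$, we may take $\Pi$ squarefree. Let $\kk$ be generated by the coefficients of $\Pi,e,q$ and the eigenvalues of $H^0,Q^0$.

Let $\mathsf{T}$ be the shift of $y$. By \eqref{cluster}, the Laurent polynomial
$\Pi(E-e(b,\mathsf{T}),F-q(b,\mathsf{T}))$
annihilates $\Psi(X\cup\{(b,y)\})$ once $y-\mu_b(X)$ exceeds a fixed bound. This polynomial is the image of $\Pi(E,F)$ under an automorphism of $\kk[E,F,\mathsf{T}^{\pm1}]$. So it is nonzero and squarefree, and its roots in $\mathsf{T}$ are simple. This gives the first expansion. Comparing coefficients, we see that $\Psi^{c'}$ is a joint eigenfunction with eigenvalues $E-e(c')$ and $F-q(c')$.

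Along each leg, $\Psi^{c'}$ is a sum of terms $\xi^x$ and, possibly, $x\xi^x$ with $\xi=\pm1$. For each $\xi$ that occurs, the leading coefficient is a joint eigenvector of $H^0,Q^0$ with eigenvalues $E-e(c)-e(c')$ and $F-q(c)-q(c')$. Hence $E,F\in\kk(\xi,\zeta)$, so that $\xi,\zeta$ are algebraically independent over $\kk$. In particular, $\xi\neq\pm1$, $\xi\zeta\neq-1$ and $f(c,c')\neq 0,\infty$. This gives the second expansion.

If $c,c'$ lie on different legs, the symmetry of $A$ follows by comparing the two expansions valid for $x,y\geqslant r$. Now consider two magnons at $x<y$ on one leg. Let $\widetilde\Psi(x,y)$ be the sum of plane waves given by \eqref{expansion}, defined on all of $\mathbb{Z}^2$. It satisfies the eigenvalue equation for two noninteracting magnons, and so does $\Psi$ for $x\geqslant 2$ and $y-x\geqslant 2$. The difference $\rho=\Psi-\widetilde\Psi$ vanishes for $y-x\geqslant r$.

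If a solution $\rho$ vanishes for $y-x>j\geqslant 1$, then the equation at $(x,x+j+1)$ gives $\rho(x,x+j)+\rho(x+1,x+j+1)=0$. Hence $(1+\tau)^r\rho=0$ for large $x$, where $\tau$ shifts both variables. So $(1+\tau)^r\widetilde\Psi$ also satisfies the interacting equation at $y=x+1$. Subtracting the two equations at this point, we get
$$
\sum_{\xi,\zeta}(1+\xi\zeta)^r(1+\xi\zeta-2\Delta\zeta)f(\xi,\zeta)A(c,c')\,(\xi\zeta)^x=0
$$
for large $x$. We separate the terms according to $\xi\zeta$ and the eigenvalue of $H^0$. Since $\xi\zeta\neq-1$, these two numbers determine the set $\{\xi,\zeta\}$. The function $(1+\xi\zeta-2\Delta\zeta)f(\xi,\zeta)$ is antisymmetric and nonzero, so $A(c,c')=A(c',c)$.
\end{proof}

Set $\sigma(c,c')=f(c,c')/f(c',c)$. It equals $1$ for different legs, while on one leg
\begin{equation}\label{sigma}
\sigma(z,w)=-\frac{1+zw-2\Delta z}{1+zw-2\Delta w},\qquad \sigma(1/z,1/w)=\sigma(w,z)=\sigma(z,w)^{-1}.
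\end{equation}

\begin{pro}\label{exchange}
For $i=1,2$, let $p_i$ be a process with channels $c_i,d_i$ at a large energy $E_i$, and write $S_i=S_{p_i}(E_i)$. Then
\begin{equation}\label{qcomm}
S_1S_2=\phi\,S_2S_1,\qquad\text{where}\qquad \phi=\sigma(c_1,c_2)\,\sigma(c_2,d_1)\,\sigma(d_1,d_2)\,\sigma(d_2,c_1).
\end{equation}
\end{pro}

\begin{proof}
For large $E_1,E_2$ the function $\phi$ is real, continuous and nonzero. By continuity, we may assume that $E_1,E_2$ are algebraically independent over $\kk$. Let $w\in W_0$ be a joint eigenvector with eigenvalues $\ve,\ve'$. By \eqref{indep}, the numbers $E=\ve+E_1+E_2$ and $F=\ve'+q(c_1)+q(c_2)$ are algebraically independent over $\kk$. Define
$$
\Psi^\circ=w\ot\psi_{\{c_1,c_2\}}+\sum_{(i,j)=(1,2),(2,1)}f(c_i,c_j)\Big(w_i'\ot\psi_{c_j}+\sum_p\frac{S_p(E_i)w}{f(d,c_j)}\ot\psi_{\{d,c_j\}}\Big),
$$
where $w_i'$, $p$ and $d$ are as in \eqref{onemagnon} for the incoming channel $c_i$.

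We claim that $(H-E)\Psi^\circ$ and $(Q-F)\Psi^\circ$ are square summable. They vanish when both magnons are far from the junction, by Lemma \ref{bulkeig}, \eqref{cluster} and \eqref{shifts}. Suppose that one magnon stays near the junction while the other is far away. By \eqref{split}, the coefficient in $\Psi^\circ$ of the distant wave $\psi_{c_j}$ is $f(c_i,c_j)$ times the joint eigenfunction \eqref{onemagnon}, so it contributes nothing. All other distant waves decay exponentially. This proves the claim.

Using the resolvent on $\mathcal{H}_2$, we get $\Psi\in\Psi^\circ+\mathcal{H}_2$ with $H\Psi=E\Psi$. As before, $Q\Psi=F\Psi$. Both $\Psi$ and $\Psi^\circ$ have expansions \eqref{expansion} with symmetric amplitudes. In the expansion of the square summable function $\Psi-\Psi^\circ$ we have $|\zeta|<1$ in every term, and hence, by symmetry, also $|\xi|<1$. Therefore the only nondecaying wave in $\Psi^{d_1}$ is the one coming from $\Psi^\circ$, namely
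$$
f(c_1,c_2)\,\sigma(c_2,d_1)\,S_1w\ot\psi_{c_2}.
$$
By the uniqueness of \eqref{onemagnon}, it follows that
$$
A(d_2,d_1)=\frac{f(c_1,c_2)\,\sigma(c_2,d_1)}{f(d_2,d_1)}\,S_2S_1w.
$$
The same formula holds with the indices exchanged, and $A(d_1,d_2)=A(d_2,d_1)$ gives \eqref{qcomm}.
\end{proof}

Given an involution $\pi$ of the legs which preserves the couplings, we write $\bar c=(\pi(a),1/z)$ for $c=(a,z)$. Note that $e(\bar c)=e(c)$.

\begin{pro}\label{involution}
There exist such an involution $\pi$, a joint eigenvector $w_0\in W_0$ with eigenvalues $\ve,\ve'$, nonzero rational functions $s_a(z)$ with $s_a(z)=O(z)$ as $z\to\infty$, and $W_1$-valued rational functions $w_a'(z)$ with the following properties. For $c=(a,z)$ we have $q(\bar c)=q(c)$, and
\begin{equation}\label{elastic}
w_0\ot\big(\psi_c+s_a(z)\psi_{\bar c}\big)+w_a'(z)
\end{equation}
is an eigenfunction of $H$ and $Q$ with eigenvalues $\ve+e(c)$ and $\ve'+q(c)$.
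\end{pro}

\begin{proof}
Let $U\subset W_0$ be a minimal nonzero subspace invariant under $H^0$, $Q^0$ and all $S_p(E)$ with $E$ large. By \eqref{shifts} and \eqref{qcomm}, the kernel of $S_p(E)$ in $U$ is invariant, so $S_p(E)|_U$ is zero or invertible. Call $p$ {\em active} if $S_p(E)|_U\neq 0$ for some $E$, and hence for a dense set of $E$. For an active process, taking traces in \eqref{shifts} after multiplication by the inverse gives $\omega=0$ and $q(c)=q(d)$. We denote such a process by $a\to b$.

Every leg $a$ is the source of an active process. Otherwise, for a joint eigenvector $w\in U$ and all large $z$, some $w\ot\psi_{(a,z)}+w'$ is an eigenfunction of $H$. This is a finite linear system for $w'\in W_1$ with coefficients rational in $z$, so it is solvable for all but finitely many $z\in\CC$. Taking a nonreal $z$ with $|z|<1$, we obtain an eigenvector of $H$ in $\mathcal{H}_1$ with a nonreal eigenvalue, which is impossible.

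Let $a\to b$ and $a'\to b'$ be active. Taking determinants on $U$ in \eqref{qcomm}, we see that $\phi$ is constant. Let $E_2\to\infty$ and write $z=z_a(E_1)$, $y=z_b(E_1)$. By \eqref{sigma}, the expression
\begin{equation}\label{limit}
\frac{(1-2\Delta_by)^{\delta_{a'b}}\,(1-2\Delta_b/y)^{\delta_{b'b}}}{(1-2\Delta_az)^{\delta_{b'a}}\,(1-2\Delta_a/z)^{\delta_{a'a}}}
\end{equation}
is a nonzero constant. Its growth as $E_1\to\infty$ shows that $a'=b$ if and only if $b'=a$. So $b\to a$ is the only active process with source $b$, and then $a\to b$ is the only one with source $a$. This defines the involution $\pi$.

If $b=\pi(a)\neq a$, then \eqref{limit} with $(a',b')=(a,b)$ gives $y=\nu z$, where $\nu=\Delta_b/\Delta_a$. The identity $e(a,z)=e(b,\nu z)$ gives $J_a=\nu J_b=J_b/\nu$, so $\nu=1$. Thus $\pi$ preserves the couplings, and $d=\bar c$ for every active process. Now \eqref{sigma} shows that $\phi=1$. Hence all our operators commute on $U$, and $U=\CC w_0$. For $w=w_0$, formula \eqref{onemagnon} takes the form \eqref{elastic}. Its coefficients are rational in $z$, as they form the unique solution of a finite linear system with rational coefficients.
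\end{proof}

\section{Bethe families and rigidity of junctions}\label{sec4}

In this section, we extend \eqref{elastic} to any number of magnons and show that the resulting functions determine the junction. Junctions are not assumed to be Hermitian unless this is stated. The ansatz generalizes the coordinate Bethe ansatz for open chains \cite{ABBBQ}.

Fix an involution $\pi$ preserving the couplings, a number $\ve$, and rational functions $s_a(z)=O(z)$. Attach infinitely many independent variables $z$ to each leg $a$, and call the channels $c=(a,z)$ {\em roots}. For a root $c=(a,z)$ set $\alpha(c)=1$ and $\alpha(\bar c)=s_a(z)$. For a finite set $I$ of roots, let $\KK_I$ be the field of rational functions of their variables, and let $E_I=\ve+\sum_{c\in I}e(c)$.

Since $f(1/z,w)=(z+w-2\Delta)/(zw-1)$, the function $f(\bar d,d')$ is symmetric in $d,d'$. For disjoint sets $I',I''$ of roots, define
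$$
\Theta(I',I'')=\sum_D\psi_D\prod_{\{d,d'\}\subset D}f(\bar d,d')\,\prod_{d\in D}\Big(\alpha(d)\prod_{c\in I'}f(c,d)f(\bar c,d)\Big).
$$
Here $D$ runs over the sets obtained from $I''$ by replacing some of its roots $c$ by $\bar c$, and the first product is over two-element subsets. Given vectors $w_I\in W_{|I|}\ot\KK_I$, put
\begin{equation}\label{ansatz}
\Psi_I=\sum_{I=I'\sqcup I''}w_{I'}\ot\Theta(I',I'').
\end{equation}
The product $f(d,d')f(\bar d,d')$ is invariant under $d\mapsto\bar d$. Hence \eqref{split} implies
\begin{equation}\label{factor}
\Psi_I(X\cup Y)=\sum_{I=I_1\sqcup I_2}\Psi_{I_1}(X)\,\Theta(I_1,I_2)(Y)
\end{equation}
whenever $X$ precedes $Y$ on each leg.

\begin{defn}
The vectors $w_I$ form a {\em Bethe family} with data $(\pi,\ve,s)$ if $w_\emptyset\neq 0$ and $H\Psi_I=E_I\Psi_I$ for all $I$.
\end{defn}

\begin{pro}\label{existence}
A Hermitian junction with a local charge of order $\geqslant 3$ on every leg has a Bethe family with $w_\emptyset=w_0$ and with the data given by Proposition \ref{involution}.
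\end{pro}

\begin{proof}
Let $Q$ be as in Section \ref{sec3} and let $F_I=\ve'+\sum_{c\in I}q(c)$. By induction on $m=|I|$, we construct $w_I$ so that $H\Psi_I=E_I\Psi_I$ and $Q\Psi_I=F_I\Psi_I$. The cases $m\leqslant 1$ are covered by Proposition \ref{involution}. Let $m\geqslant 2$, let $\Psi_I^\circ$ be \eqref{ansatz} with $w_I=0$, and set
$$
\eta_H=(H-E_I)\Psi_I^\circ,\qquad \eta_Q=(Q-F_I)\Psi_I^\circ .
$$

A set of at most $m$ sites which reaches far enough from the junction can be written as $X\cup Y$, with $Y\neq\emptyset$ as in \eqref{cluster}. In this case only terms with $I_1\neq I$ occur in \eqref{factor}. The functions $\Psi_{I_1}$ are joint eigenfunctions by induction. The functions $\Theta(I_1,I_2)$ are eigenfunctions of the bulk parts, by Lemma \ref{bulkeig} and the identities $e(\bar c)=e(c)$, $q(\bar c)=q(c)$. Hence $\eta_H$ and $\eta_Q$ vanish at $X\cup Y$. Thus they belong to $M_m\ot\KK_I$, and they satisfy
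$$
(Q-F_I)\,\eta_H=(H-E_I)\,\eta_Q .
$$

Make $M_m$ a module over $\CC[\mathsf{x},\mathsf{y}]$ by means of $H,Q$, and make $\KK_I$ an algebra over it by means of $E_I,F_I$. The Koszul complex of the pair $(H-E_I,Q-F_I)$ on $M_m\ot_\CC\KK_I$ computes $\mathrm{Tor}^{\CC[\mathsf{x},\mathsf{y}]}(M_m,\KK_I)$. By \eqref{indep}, the field $\KK_I$ is an extension of $\CC(\mathsf{x},\mathsf{y})$, so it is flat and $\mathrm{Tor}_1$ vanishes. Therefore there is $\chi\in M_m\ot\KK_I$ with
$$
\eta_H=(H-E_I)\chi\qquad\text{and}\qquad\eta_Q=(Q-F_I)\chi .
$$
It remains to show that $\chi$ is supported on the empty set, as we can then take $w_I=-\chi(\emptyset)$.

Extend each leg to $\mathbb{Z}$. By Lemma \ref{bulkeig}, on sets of positive sites each term of \eqref{ansatz} satisfies
$$
(H-E_I)(w_{I'}\ot\psi_D)=\Big(B-E_{I'}-\sum_aJ_ah^{(a)}_{01}\Big)(w_{I'}\ot\psi_D).
$$
The operator on the right does not touch the sites $x\geqslant 2$. So, for $X\subset\Omega$ and a nonempty $Y$ disjoint from $\Omega$, the computation leading to \eqref{factor} gives
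$$
\eta_H(X\cup Y)=\sum_{I_2\neq\emptyset}\big((H-E_{I_1})\Psi_{I_1}\big)(X)\,\Theta(I_1,I_2)(Y)=0 .
$$
Suppose that the maximum $x$ of $\mu_a$ on the support of $\chi$ is positive for some $a$. Because of the hopping term, $(H-E_I)\chi$ is then nonzero at a set containing $(a,x+1)$. This contradicts the last formula.
\end{proof}

\begin{lem}\label{span}
For a Bethe family, let $G\subset W$ be the smallest subspace such that $w_I\in G\ot\KK_I$ for all $I$. Then $G$ is invariant under the entries of $B$.
\end{lem}

\begin{proof}
Let $c=(a,z)$ be a root not in $I$. We claim that, as $z\to\infty$, for all $X\subset\Omega$ we have
\begin{equation}\label{asym}
\Psi_{I\cup\{c\}}(X)=
\begin{cases}
z\,g_I\,\Psi_I(X\setminus\{(a,1)\})+O(1)&\text{if }(a,1)\in X,\\
O(1)&\text{otherwise,}
\end{cases}
\end{equation}
where $0\neq g_I\in\KK_I$. We use induction on $|I|$. Every factor $f$ involving $c$ or $\bar c$ has a finite nonzero limit, and $s_a(z)/z=O(1)$. By induction, $w_{I'\cup\{c\}}=\Psi_{I'\cup\{c\}}(\emptyset)=O(1)$ for $I'\subsetneq I$. So the second case, for $X\neq\emptyset$, follows from \eqref{ansatz}. The first case follows from \eqref{factor} with $Y=\{(a,1)\}$, where only the term $I_2=\{c\}$ is unbounded. Finally, the eigenvalue equation at the empty set reads
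$$
(E_{I\cup\{c\}}-B_{\emptyset\emptyset})\,w_{I\cup\{c\}}=\sum_{\emptyset\neq X\subset\Omega}B_{\emptyset X}\,\Psi_{I\cup\{c\}}(X)=O(z).
$$
Since $E_{I\cup\{c\}}\sim J_az$, this proves the remaining case $X=\emptyset$.

For $A\subset\Omega$, restrict the functions $\Psi_I$ to the subsets of $A$. Let $G^A\subset G\ot V^{\ot A}$ be the smallest subspace which contains these restrictions after extension of scalars. Let $A'=A\sqcup\{(a,1)\}$. By \eqref{asym}, the space $G^{A'}$ contains $G^A\ot|1\rangle$, and by definition it projects onto $G^A\ot|0\rangle$. As $G^\emptyset=G$, we get $G^\Omega=G\ot V^{\ot\Omega}$. All terms of $H$ other than $B$ act trivially on $W$. Hence the eigenvalue equations at the subsets of $\Omega$ give $B\,G^\Omega\subset G\ot V^{\ot\Omega}$, as required.
\end{proof}

\begin{pro}\label{rigidity}
If an irreducible junction has a Bethe family, then $W_0=\CC w_\emptyset$. If two irreducible junctions have Bethe families $w_I$ and $w_I'$ with the same data, then there is a unique isomorphism between them such that $w_\emptyset\mapsto w'_\emptyset$. It preserves the grading.
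\end{pro}

\begin{proof}
The space $G$ of Lemma \ref{span} is graded, with $G_0=\CC w_\emptyset$, and $G=W$ by irreducibility. For the second claim, apply Lemma \ref{span} to the Bethe family $(w_I,w_I')$ of the direct sum. We get an invariant graded subspace $G\subset W\oplus W'$ with $G_0=\CC(w_\emptyset,w'_\emptyset)$. Its intersections with $W$ and $W'$ are proper invariant subspaces, so they vanish. Its projections are nonzero, so they are onto. Thus $G$ is the graph of the desired isomorphism. Uniqueness follows from Schur's lemma.
\end{proof}

\section{Reflecting boundaries and transmitting impurities}\label{sec5}

In this section, we compare two ways of inserting an inhomogeneous site into a junction $\Jc=(W,B)$ and deduce the main theorem. The parameters $u,v$ are close to zero. Let $\Jc[a,u]$ be the junction with the space $W\ot V$, obtained by absorbing the site $(a,1)$ and renumbering the leg $a$, and with the operator
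\begin{equation}\label{insert}
B[a,u]=R_{12}(u)^{-1}B\,R_{12}(u)+J_aR_{12}(u)^{-1}R_{12}'(u).
\end{equation}
Here the subscripts refer to the old numbering of the leg $a$. The Hamiltonian $H[a,u]$ acts on the same space as $H$. Since $R(u)^{-1}R'(u)$ is even in $u$, we have
\begin{equation}\label{firstorder}
B[a,u]=B+J_ah_{12}+u\,[B,h_{12}]+O(u^2).
\end{equation}

We record three properties of this construction. First, if $\Jc$ is irreducible, then so are $\Jc[a,u]$ and $\Jc[a,u][b,v]$. Indeed, the entries of $B+J_ah_{12}$ generate $\End V$ and then all of $\End(W\ot V)$, and generating the full matrix algebra is an open condition.

Second, the construction is functorial, insertions on different legs commute, and
\begin{equation}\label{swap}
R_{12}(u-v)\colon\ \Jc[a,u][a,v]\to\Jc[a,v][a,u]
\end{equation}
is an isomorphism. To see the latter, write $Z(u,v)=R_{12}(u)R_{23}(v)$. The operator of $\Jc[a,u][a,v]$ is $Z^{-1}BZ+J_aZ^{-1}(\partial_u+\partial_v)Z$. By \eqref{ybe}, we have $Z(v,u)R_{12}(u-v)=R_{23}(u-v)Z(u,v)$, and $R_{23}$ commutes with $B$.

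Third, let $\Lambda_a(u)=\cdots R_{23}(u)R_{12}(u)$ act on the leg $a$. By \eqref{suth}, conjugation by $R_{j-1,j}(u)\cdots R_{12}(u)$ turns $H[a,u]$ into $H$ plus a neutral term on the sites $j-1,j,j+1$ which annihilates the empty state. Letting $j\to\infty$, we get the identity of power series
\begin{equation}\label{stair}
\Lambda_a(u)\,H[a,u]=H\,\Lambda_a(u).
\end{equation}

For a channel $c$, set $t_a(c,u)=z/\lambda(z,u)$ if $c=(a,z)$, and $t_a(c,u)=1$ if $c$ lies on another leg.

\begin{lem}\label{insertfamily}
If $\Jc$ has a Bethe family with data $(\pi,\ve,s)$, then $\Jc[a,u]$ has a Bethe family which starts with $w_\emptyset\ot|0\rangle$ and has the data $(\pi,\ve,\tilde s)$, where
$$
\tilde s_b(z)=s_b(z)\,t_a(\bar c,u)/t_a(c,u)\qquad\text{for }c=(b,z).
$$
\end{lem}

\begin{proof}
Extend the leg $a$ to $\mathbb{Z}$ and write $T(u)=\Lambda\Lambda_-$, where $\Lambda=\Lambda_a(u)$ and $\Lambda_-$ acts on the sites $x\leqslant 1$. By Lemma \ref{bulkeig}, we have $\Lambda^{-1}\psi_D=\prod_{(a,z)\in D}\lambda(z,u)^{-1}\,\Lambda_-\psi_D$. Let $X\subset\{(a,1)\}$, and let $Y$ be a set of other positive sites. Since $\Lambda_-$ does not touch $Y$, formula \eqref{split} gives
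$$
(\Lambda^{-1}\Psi_I)(X\cup Y)=\sum_{I=I_1\sqcup I_2}(\Lambda^{-1}\Psi_{I_1})(X)\,\widetilde\Theta(I_1,I_2)(Y).
$$
Here $\widetilde\Theta$ is formed in the new numbering, with $\alpha(d)$ replaced by $\alpha(d)t_a(d,u)$. After division by $\prod_{c\in I}t_a(c,u)$, this has the form \eqref{ansatz} for $\Jc[a,u]$ and $\tilde s$. By \eqref{stair}, it satisfies the eigenvalue equation as a power series in $u$.

Apart from $t_a$, the only new coefficient is the value $\gamma z/(1+\beta(z-2\Delta))$ of $\Lambda^{-1}\psi_{(a,z)}$ at the site $(a,1)$. So each eigenvalue equation is an identity between rational functions of the roots with coefficients holomorphic in $u$, and it holds for all small $u$. Finally, $\tilde s_b(z)=O(z)$ by \eqref{lambda}.
\end{proof}

\begin{pro}\label{intertwiner}
Let $\Jc$ be an irreducible junction with a Bethe family, and let $b=\pi(a)$. There is a unique isomorphism
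\begin{equation}\label{K}
K(u)\colon\ \Jc[a,-u]\to\Jc[b,u]
\end{equation}
which fixes $w_\emptyset\ot|0\rangle$. It is neutral and holomorphic near $u=0$.
\end{pro}

\begin{proof}
By \eqref{lambda}, we have $t_b(\bar c,u)=t_a(c,-u)^{-1}$ for every channel $c$. So Lemma \ref{insertfamily} gives Bethe families with the same data on the two junctions, and Proposition \ref{rigidity} applies. For each small $u$, the operator $K(u)$ is the unique solution of a linear system with holomorphic coefficients. Hence it is holomorphic.
\end{proof}

The next lemma is a form of Sklyanin's construction \cite{Sk} for half-infinite chains. We write $Q_k^{(a)}$ for the bulk part which is $Q_k$ on the leg $a$ and zero on the other legs.

\begin{lem}\label{charges}
Suppose that the legs $a,b$, possibly equal, have the same couplings, and that there is a neutral isomorphism \eqref{K} which is holomorphic near $u=0$. Then, for every $k\geqslant 2$, there is a local charge with the bulk part $Q_k^{(a)}+(-1)^kQ_k^{(b)}$.
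\end{lem}

\begin{proof}
Let $\mathbf{K}(u)$ apply $K(u)$ to $W$ and the site $(a,1)$ and then, if $a\neq b$, move this site to the beginning of the leg $b$. We have $\mathbf{K}(u)H[a,-u]=H[b,u]\mathbf{K}(u)$. By \eqref{stair}, the operator
$$
\mathcal{T}(u)=\Lambda_b(u)\,\mathbf{K}(u)\,\Lambda_a(-u)^{-1}
$$
commutes with $H$. Now $\mathcal{T}(0)^{-1}\mathcal{T}(u)$ is an ordered product of factors $1+O(u)$ of bounded range. By the Baker--Campbell--Hausdorff formula, the coefficients of its logarithm are local charges. Far from the junction, this logarithm is the sum of $\log T(u)$ on the leg $b$ and $-\log T(-u)$ on the leg $a$. The claim follows from \eqref{transfer}.
\end{proof}

\begin{defn}
A junction with one leg is a {\em reflecting boundary} if \eqref{RE} holds for some neutral $K(u)\in\End(W\ot V)$ which is holomorphic near zero. A junction with two legs of equal couplings is a {\em transmitting impurity} if, for one ordering of the legs, \eqref{RLL} holds for some neutral $L(u)\in\End(W\ot V)$ which is holomorphic and invertible near zero.
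\end{defn}

\begin{thm}\label{main}
Let $a$ be a leg of an irreducible Hermitian junction. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a local charge of order $\geqslant 3$ on the leg $a$.
\item[(ii)] The leg $a$ belongs to a factor which is a reflecting boundary or a transmitting impurity.
\item[(iii)] There is a leg $b$ with the same couplings, possibly $b=a$, such that $Q_k^{(a)}+(-1)^kQ_k^{(b)}$ is the bulk part of a local charge for every $k\geqslant 2$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly, (iii) implies (i). Assume (i). Taking the normalized partial trace turns a local charge into a local charge of a given factor, with the same orders on its legs. So we may replace the junction by a factor $\Jc$ which contains $a$ and has the least possible number of legs. By Lemma \ref{decouple}, any charge of $\Jc$ of order $\geqslant 3$ on $a$ then has order $\geqslant 3$ on every leg. Propositions \ref{existence} and \ref{intertwiner} give the isomorphism \eqref{K} with $b=\pi(a)$. By Lemma \ref{charges} with $k=4$, there is a charge of order $4$ on $a,b$ and of order zero elsewhere. Hence $\Jc$ has no other legs. Write $J=J_a$.

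Suppose $b=a$. Then $K(0)=1$ by uniqueness. By \eqref{firstorder}, the first order term of $K(u)B[a,-u]=B[a,u]K(u)$ is
$$
\big[K'(0),B[a,0]\big]=2[B,h_{12}]=\tfrac{2}{J}\big[B,B[a,0]\big].
$$
So $B-\frac J2K'(0)$ is a scalar by Schur's lemma. By \eqref{swap}, both sides of the reflection equation in \eqref{RE} are isomorphisms $\Jc[a,-v][a,-u]\to\Jc[a,v][a,u]$. They fix $w_\emptyset\ot|00\rangle$, so they coincide.

Suppose $b\neq a$, and write $L(u)$ for \eqref{K}. Then $P_{12}L_2(v)L_1(u)$ is an isomorphism $\Jc[a,-u][a,-v]\to\Jc[b,v][b,u]$. By \eqref{swap} and Schur's lemma,
$$
R_{12}(v-u)\,P_{12}L_2(v)L_1(u)=P_{12}L_2(u)L_1(v)\,R_{12}(v-u).
$$
Multiplying by $P_{12}$ on the right and exchanging $u,v$, we get the second equation in \eqref{RLL}.

To obtain the first one, label the absorbed site by $0$, and the new first sites of the legs $a$ and $b$ by $-$ and $+$. Then $B[a,0]=B_{0+}+Jh_{-0}$ and $B[b,0]=B_{-0}+Jh_{0+}$. Write $L=L_0(0)$ and $\tilde h=L^{-1}h_{0+}L$. At $u=0$, the relation $L_0(u)B[a,-u]=B[b,u]L_0(u)$ shows that
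$$
C:=B_{0+}-J\tilde h=L^{-1}B_{-0}L-Jh_{-0},
$$
so $C$ acts only on $W$ and the site $0$. By \eqref{firstorder}, its first order term is
$$
\big[L^{-1}L_0'(0),B[a,0]\big]=[C+J\tilde h,h_{-0}]+[C+Jh_{-0},\tilde h]=J^{-1}\big[C,B[a,0]\big].
$$
Hence $C-JL^{-1}L_0'(0)$ is a scalar, which completes the proof of (ii).

Finally, assume (ii). Charges of a factor are charges of the whole junction. By Lemma \ref{charges}, it suffices to check that $K(u)$ or $L(u)$ is an isomorphism \eqref{K} for the factor. For a reflecting boundary, this is the derivative of the reflection equation at $v=0$. For a transmitting impurity, we may assume that $a$ is the first leg, as (iii) is symmetric in $a,b$, and we may drop the constant. By \eqref{insert} and \eqref{suth}, the operators $B[a,-u]$ and $B[b,u]$ are equal to $JZ(0)^{-1}Z'(0)$ for
$$
Z_a(v)=R_{0+}(v)L_0(v)R_{-0}(v-u)\quad\text{and}\quad Z_b(v)=R_{0+}(v)R_{-0}(v-u)L_-(v),
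$$
respectively. By \eqref{RLL}, we have $Z_b(v)L_0(u)=L_-(u)Z_a(v)$. Taking logarithmic derivatives at $v=0$ gives $B[b,u]L_0(u)=L_0(u)B[a,-u]$, as required.
\end{proof}

For $n=1$, the theorem says that any single higher charge of an open chain implies the reflection equation and the conservation of all even charges. There are no further neutral charges.

\begin{cor}\label{complete}
For an irreducible Hermitian reflecting boundary or transmitting impurity, every neutral local charge is a linear combination of $N$ and the charges in Theorem \ref{main}(iii). For a transmitting impurity, the function \eqref{onemagnon} contains no reflected wave.
\end{cor}

\begin{proof}
Propositions \ref{involution}, \ref{existence} and \ref{rigidity} apply, so $W_0=\CC w_0$. By the argument preceding \eqref{onemagnon}, the function \eqref{elastic} is an eigenfunction of every neutral charge. Hence every such charge satisfies $q(\bar c)=q(c)$. For a transmitting impurity, the charge with $k=3$ shows that $\pi$ exchanges the legs. In both cases, the parity of the $q_k$ shows that a neutral charge has the same bulk part as a combination of the listed ones. The difference lies in $\mathfrak{A}$, so it is a scalar by Lemma \ref{growth}.
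\end{proof}

The last corollary covers Y-junctions, interfaces between different chains and weak links. In the case of a single magnetic impurity, it gives an infinite volume version of the result in \cite{H1}.

\begin{cor}
Consider a connected graph made of a finite graph and $n$ legs. Put a spin $1/2$ at each vertex. Allow arbitrary XXZ interactions with positive hopping on the finitely many edges outside the legs, and arbitrary real longitudinal fields on finitely many vertices. Suppose that $n\geqslant 3$, or that $n=2$ and the legs have different couplings, or that $n=2$ and the one-magnon reflection amplitude is not identically zero. Then every local charge has order at most two on every leg.
\end{cor}

\begin{proof}
By Remark \ref{summands}, we may pass to the irreducible summand which contains the one-dimensional space $W_0$. Suppose this summand has two factors, each with at least one leg. Then $M_1$ is a sum of two orthogonal $H$-invariant subspaces, each of which contains the states of some leg. This is impossible, since on the one-magnon space of the graph $H$ is, up to a constant, an irreducible matrix with nonnegative entries. If there were a charge of order $\geqslant 3$, the summand would therefore be a transmitting impurity, by Theorem \ref{main}. By Corollary \ref{complete}, this contradicts each of the three assumptions.
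\end{proof}

\begin{rem}
The condition $\Delta_a\neq 0$ cannot be dropped. For $\Delta=0$, the chain with a magnetic field on one site is a system of free fermions. Its magnons are both reflected and transmitted, and yet every polynomial in the one-particle Hamiltonian gives a local charge.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABBBQ} F. C. Alcaraz, M. N. Barber, M. T. Batchelor, R. J. Baxter, G. R. W. Quispel, {\em Surface exponents of the quantum XXZ, Ashkin--Teller and Potts models}, J. Phys. A \textbf{20} (1987), 6397--6409.

\bibitem{AJ} N. Andrei, H. Johannesson, {\em Heisenberg chain with impurities (an integrable model)}, Phys. Lett. A \textbf{100} (1984), 108--112.

\bibitem{Ba} R. J. Baxter, {\em Exactly Solved Models in Statistical Mechanics}, Academic Press, London, 1982.

\bibitem{BL} N. Beisert, F. Loebbert, {\em Open perturbatively long-range integrable $\mathfrak{gl}(N)$ spin chains}, arXiv:0805.3260.

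\bibitem{Be} H. Bethe, {\em Zur Theorie der Metalle. I}, Z. Phys. \textbf{71} (1931), 205--226.

\bibitem{BC} J. L. Burchnall, T. W. Chaundy, {\em Commutative ordinary differential operators}, Proc. London Math. Soc. (2) \textbf{21} (1923), 420--440.

\bibitem{CFG} O. A. Castro-Alvaredo, A. Fring, F. G\"ohmann, {\em On the absence of simultaneous reflection and transmission in integrable impurity systems}, arXiv:hep-th/0201142.

\bibitem{Ch} I. V. Cherednik, {\em Factorizing particles on a half-line and root systems}, Theoret. Math. Phys. \textbf{61} (1984), 977--983.

\bibitem{DMS} G. Delfino, G. Mussardo, P. Simonetti, {\em Scattering theory and correlation functions in statistical models with a line of defect}, Nuclear Phys. B \textbf{432} (1994), 518--550.

\bibitem{DM} G. W. Delius, N. J. MacKay, {\em Quantum group symmetry in sine-Gordon and affine Toda field theories on the half-line}, Comm. Math. Phys. \textbf{233} (2003), 173--190.

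\bibitem{FZ} H. Frahm, A. A. Zvyagin, {\em The open spin chain with impurity: an exact solution}, J. Phys.: Condens. Matter \textbf{9} (1997), 9939.

\bibitem{GSZ} X. Gao, H. Shu, H. Zou, {\em $K$-matrices for open integrable spin-$1/2$ chains}, arXiv:2612.39039.

\bibitem{GM} M. P. Grabowski, P. Mathieu, {\em The structure of conserved charges in open spin chains}, arXiv:hep-th/9604079.

\bibitem{H1} A. Hokkyo, {\em Rigorous test for quantum integrability and nonintegrability}, arXiv:2501.18400.

\bibitem{H2} A. Hokkyo, {\em Integrability from a single conservation law in quantum spin chains}, preprint, 2025.

\bibitem{J} M. Jimbo, {\em Quantum $R$ matrix for the generalized Toda system}, Comm. Math. Phys. \textbf{102} (1986), 537--547.

\bibitem{Lu} M. L\"uscher, {\em Dynamical charges in the quantized renormalized massive Thirring model}, Nuclear Phys. B \textbf{117} (1976), 475--492.

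\bibitem{P} S. Parke, {\em Absence of particle production and factorization of the $S$-matrix in $1+1$ dimensional models}, Nuclear Phys. B \textbf{174} (1980), 166--182.

\bibitem{SSI} M. Sanatani, N. Shiraishi, F. Ishii, {\em A simple necessary and sufficient condition for Yang--Baxter integrability}, arXiv:2607.29660.

\bibitem{SW} J. A. Sanders, J. P. Wang, {\em On the integrability of homogeneous scalar evolution equations}, J. Differential Equations \textbf{147} (1998), 410--434.

\bibitem{Sh} N. Shiraishi, {\em Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field}, Europhys. Lett. \textbf{128} (2019), 17002.

\bibitem{Sk} E. K. Sklyanin, {\em Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\end{thebibliography}

\end{document}
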